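\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
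\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local rigidity from exponential mixing]{A short proof of local rigidity
for higher rank partially hyperbolic algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~J.~Wang's theorem on the $C^\infty$ local rigidity
of higher rank partially hyperbolic algebraic actions. The symmetric space
examples, the twisted symmetric space examples and the actions by nilmanifold
automorphisms all follow from one statement: exponential mixing of a $\ZZ^2$
subgroup implies local rigidity. Its proof uses orbit sums, one elliptic
operator and a KAM iteration with a single smoothing parameter. For the twisted
examples we also remove a hypothesis on the factors $SO(n,1)$ and $SU(n,1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

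\section{Introduction}

\subsection{Abelian algebraic actions}\label{sec:actions}
Let $\GG$ be a Lie group with Lie algebra $\fG$, and let $\Upsilon$ be a
discrete subgroup such that $\cM=\GG/\Upsilon$ is compact and connected. We
write $dx$ for the invariant probability measure on $\cM$. Let $L\subset\GG$ be
a compact subgroup that acts freely on $\cM$; freeness is automatic if
$\Upsilon$ is torsion free. The centralizer $Z(L)$ acts on the manifold
$\cX=L\backslash\cM$ by left translations. So a continuous homomorphism
\[
 \alpha\colon A=\ZZ^k\times\RR^l\longrightarrow Z(L),
\]
for instance the inclusion of a closed subgroup, defines an \emph{algebraic
action} $\alpha_A$ on $\cX$. The logarithms of the moduli of the joint
eigenvalues of $\Ad\circ\alpha$ are homomorphisms $A\to\RR$, called the
\emph{Lyapunov functionals}. We call $\alpha_A$ \emph{higher rank partially
hyperbolic} if two of them are linearly independent. Anosov actions are not
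excluded.

Throughout, $G$ is a connected semisimple Lie group of real rank at least two,
with finite center and no compact factors, and $\Gamma$ is a torsion free
cocompact irreducible lattice in $G$. The group $V$ is a simply connected
nilpotent Lie group with a lattice $\Lambda$. We consider three families.
\begin{enumerate}
\item \emph{Symmetric space examples}: $\GG=G$ and $\Upsilon=\Gamma$.
\item \emph{Twisted symmetric space examples}: $\GG=G\ltimes_\rho V$ and
$\Upsilon=\Gamma\ltimes\Lambda$, where $\rho\colon G\to\operatorname{Aut}(V)$
is a homomorphism and $\rho(\Gamma)$ preserves $\Lambda$.
\item \emph{Nilmanifold automorphisms}: $\ZZ^k$ acts on $V$ by automorphisms
preserving $\Lambda$. Here $\GG=\ZZ^k\ltimes V$,
$\Upsilon=\ZZ^k\ltimes\Lambda$ and $L$ is trivial, so that $\cX=V/\Lambda$.
\end{enumerate}

\subsection{Rigidity and related notions}
\begin{definition}\label{def:rigid}
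The action $\alpha_A$ is \emph{$C^{\infty,\ell,\infty}$ locally rigid} if the
following holds for every $C^\infty$ action $\tilde\alpha$ of $A$ on $\cX$ that
is close enough to $\alpha_A$ in $C^\ell$ on a compact generating set. There
are a $C^\infty$ diffeomorphism $H$ of $\cX$ and a continuous homomorphism
$i\colon A\to Z(L)$, close to $\alpha$, such that
\[
 \tilde\alpha_c(H(x))=H(i(c)\,x)\qquad\text{for all }c\in A,\ x\in\cX.
\]
\end{definition}

The choice of generating set does not matter. Remark~\ref{rem:closed} discusses
when $i$ is an isomorphism onto a closed subgroup.

An action by automorphisms of $V/\Lambda$ has a \emph{rank one factor} if it
induces a virtually cyclic (possibly finite) group of automorphisms on some
quotient nilmanifold of positive dimension, possibly $V/\Lambda$ itself.

\subsection{History and motivation}
Katok and Spatzier proved cocycle rigidity \cite{KS94} and local rigidity
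\cite{KS97} for the standard higher rank Anosov actions. Two methods were then
developed for partially hyperbolic actions.

The geometric method of Damjanovi\'c and Katok \cite{DK11} was carried to a
large class of homogeneous spaces by Vinhage and Wang \cite{VW}. It depends on
accessibility and on generators and relations in $\GG$.

The KAM method goes back to Moser's work on commuting circle maps \cite{Moser}.
Damjanovi\'c and Katok \cite{DK10} applied it to toral automorphisms, where
Fourier series give a tame splitting of the linearized problem. Wang \cite{W}
extended it to all three families above. Hers is the only earlier proof in this
generality that we know.

The linearized equation is twisted by $\Ad\circ\alpha$, and the twist usually
grows faster than correlations decay. In \cite{W} this is overcome with
smoothing operators built from the spectral measures of unipotent flows,
super-exponential decay for their high frequency parts, and a description of
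the obstructions by invariant distributions. The homogeneous examples need a
second argument, because zero Lyapunov exponents can become small nonzero ones
during the iteration. That argument uses further invariant distributions and
the Flaminio--Forni estimates for horocycle flows. The iteration is then closed
with two smoothing parameters and a case distinction at each step. The proof
below needs none of these devices.

\subsection{Results of the paper}
\begin{theorem}\label{th:hom}
Let $\alpha_A$ be a higher rank partially hyperbolic action on a symmetric or
twisted symmetric space example. In the twisted case assume that $G$ fixes no
nonzero vector of $V/[V,V]$. Then $\alpha_A$ is $C^{\infty,\ell,\infty}$
locally rigid for some $\ell\in\NN$.
\end{theorem}

In \cite{W} it is also assumed that no simple factor of type $SO(n,1)$ or
$SU(n,1)$ fixes a nonzero vector of $V/[V,V]$. This serves to obtain
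exponential mixing, and it is left open there whether it can be dropped.
Theorem~\ref{th:decay} shows that it can.

\begin{theorem}\label{th:nil}
An action of $\ZZ^k$ by automorphisms of $V/\Lambda$ without rank one factors
is $C^{\infty,\ell,\infty}$ locally rigid for some $\ell\in\NN$. The
perturbation is conjugate to an affine action with the same automorphism part.
\end{theorem}

Both are cases of the next result, in which $\norm{\cdot}_s$ is a Sobolev norm
on $\cM$.

\begin{theorem}\label{th:main}
In the general setting of Section~\ref{sec:actions}, assume the following.
\begin{itemize}
\item[(H1)] The Lie algebra $\fl$ of $L$ has a complement $\fm$ in $\fG$ that
is invariant under $\Ad(L)$ and $\Ad(Z(L))$.
\item[(H2)] There are $a_1,a_2\in A$, $s\in\NN$ and $C,\gamma>0$ such that
\[
 \Big|\int_\cM\varphi\big(\alpha(n_1a_1+n_2a_2)x\big)\,\psi(x)\,dx\Big|
 \le Ce^{-\gamma\abs n}\norm\varphi_s\norm\psi_s
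\]
for all $n\in\ZZ^2$ and all $\varphi,\psi\in C^\infty(\cM)$ with
$\int\varphi=0$.
\end{itemize}
Then $\alpha_A$ is $C^{\infty,\ell,\infty}$ locally rigid for some
$\ell\in\NN$.
\end{theorem}

\begin{remark}\label{rem:closed}
The definition of local rigidity in \cite{W} also asks that $i$ be an
isomorphism onto a closed subgroup. Since $A$ has no nontrivial compact
subgroup, this holds as soon as $i$ is proper. That is the case in
Theorem~\ref{th:nil}, and whenever
$\tilde\alpha\colon A\to\operatorname{Diff}^1(\cX)$ is proper. It is also the
case if the Lyapunov functionals of $\alpha$ span the dual of $\RR^{k+l}$:
those of $i$ then span as well, because joint eigenvalues of commuting matrices
vary continuously.

In general this extra clause is false. Take $G=SL(2,\RR)^3$, $L$ trivial, and
let $A\cong\RR^3$ consist of the positive diagonal matrices in the first two
factors and the upper unipotent matrices in the third. Replace the generator
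$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by
$\left(\begin{smallmatrix}0&1\\-t&0\end{smallmatrix}\right)$ with $t>0$ small.
The new action has infinite kernel, while the action of $G$ on $G/\Gamma$ has
finite kernel. So no injective $i$ exists. For this reason
Definition~\ref{def:rigid} asks for a homomorphism, which is also what the
iteration in \cite{W} produces.
\end{remark}

\subsection{Proof strategy}
Let $T_c$ be the action of $c\in A$ on vector fields. The linearized problem is
to solve $q_c\approx(I-T_c)u$ for an almost cocycle $(q_c)$. There are three
points.

First, we use different elements of $\ZZ^2$ on each Lyapunov space. For an
exponent $\chi$, take $b$ with $\chi(b)\le0$, and take $a$ long and close to
$\ker\chi$. On the half plane $\{na+jb:j\ge0\}$ ordinary exponential mixing
beats the twist. Summing along $b$ gives a distribution $u$. Up to constants
and a small error, $u$ equals the forward sum along $a$, and it also equals the
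backward sum.

Second, the forward sum is smooth along one subspace of $\fG$ and the backward
sum along a complementary one. By ellipticity, $u$ is a smooth field plus a
small distribution. To make this uniform as the algebraic part moves, we cut
the spectrum of its adjoint along a well chosen circle near the unit circle.
The price is a growth rate $e^{n/m}$, which is harmless for $m$ derivatives.

Third, the correction is just a frequency truncation of $u$. The trivial bounds
on its derivatives suffice if the cutoffs grow slowly compared with the decay
of the error.

Several ingredients are borrowed. Comparing the two orbit sums and applying
elliptic regularity is the higher rank argument of Katok and Spatzier
\cite{KS94}. Working near a Lyapunov hyperplane, so that mixing dominates the
twist, appears in Fisher, Kalinin and Spatzier \cite{FKS}. The use of KAM
follows \cite{DK10}. From \cite{W} we take the idea of smoothing a
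distributional solution, and that of letting the algebraic parts fail to
commute while stopping the sums at a logarithmic time. What we add is the
combination of these ideas through the uniform splitting of
Section~\ref{sec:split}, and the resulting shorter iteration. No result of
\cite{W} is used.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes norms and states the published results that we
quote. Section~\ref{sec:split} proves the splitting lemma.
Section~\ref{sec:proof} proves Theorem~\ref{th:main}; its core is
Section~\ref{sec:approx}. Section~\ref{sec:examples} checks (H1) and (H2) in
the examples, and Appendix~\ref{sec:app} proves mixing on the twisted spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and smoothing}
Fix an $\Ad(L)$-invariant inner product on $\fG$ and an orthonormal basis
$X_1,\dots,X_d$. An element $\xi\in\fG$ acts on functions on $\cM$ by
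$\xi\varphi(x)=\frac{d}{dt}\big|_{t=0}\varphi(\exp(t\xi)x)$. This operator is
skew-symmetric in $L^2$. The operator $\Delta=-\sum_jX_j^2$ is elliptic and
commutes with $L$. For $r\in\ZZ$, let $W^r$ be the Sobolev space with norm
$\norm\varphi_r=\norm{(I+\Delta)^{r/2}\varphi}_{L^2}$. For $r\ge0$, let
$\abs\varphi_r$ be the $C^r$ norm. Vector valued functions are treated
componentwise. For $r\ge0$ and $g\in\GG$,
\begin{gather}
 \norm\varphi_r\le C_r\abs\varphi_r,\qquad
 \abs\varphi_r\le C_r\norm\varphi_{r+d},\label{eq:sobolev}\\
 \xi(\varphi\circ g)=\big((\Ad_g\xi)\varphi\big)\circ g,\qquad
 \norm{\varphi\circ g}_r\le C_r(1+\norm{\Ad_g})^r\norm\varphi_r.
 \label{eq:translate}
\end{gather}
For $\lambda\ge1$, let $S_\lambda$ be the projection onto the eigenspaces of
$I+\Delta$ with eigenvalue at most $\lambda^2$. It commutes with $L$, and for
$r\le r'$,
\begin{equation}\label{eq:smooth}
 \norm{S_\lambda\varphi}_{r'}\le\lambda^{r'-r}\norm\varphi_r,\qquad
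 \norm{(I-S_\lambda)\varphi}_r\le\lambda^{r-r'}\norm\varphi_{r'}.
\end{equation}

\subsection{Useful results}
The results of this subsection serve only to verify (H2).

\begin{theorem}[Starkov \cite{Starkov}, {\cite[Lemma 2.9]{RW}};
Gorodnik--Spatzier {\cite[Theorem 1.1]{GS}}]\label{th:GS}
If an action of $\ZZ^k$ by nilmanifold automorphisms has no rank one factor,
then it has a subgroup $\ZZ^2$ whose nonzero elements are all ergodic. For such
a subgroup there are $C,\gamma>0$ with
$\abs{\int(\varphi\circ\alpha(n))\,\psi}\le
Ce^{-\gamma\abs n}\abs\varphi_1\abs\psi_1$
whenever $n\in\ZZ^2$ and $\int\varphi=0$.
\end{theorem}

A unitary representation of $G$ has a \emph{strong spectral gap} if no simple
factor of $G$ has almost invariant vectors in it.

\begin{theorem}\label{th:gap}
\begin{enumerate}
\item \textup{(See the introduction of \cite{KeS}.)} The representation
$L^2_0(G/\Gamma)$ has a strong spectral gap.
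\item \textup{(\cite{KS94}, \cite[\S2.4]{KM}.)} Let $\pi$ have a strong
spectral gap and let $\mathfrak a$ be a split Cartan subalgebra of
$\fg=\operatorname{Lie}(G)$. There are $s\in\NN$ and $C,\gamma>0$ such that
$\abs{\langle\pi(\exp Y)\varphi,\psi\rangle}\le
Ce^{-\gamma\abs Y}\norm\varphi_s\norm\psi_s$
for all $Y\in\mathfrak a$ and all smooth vectors $\varphi,\psi$. The norms are
the Sobolev norms of $\pi$.
\end{enumerate}
\end{theorem}

Let a group $F$ act on a group $N$. The triple $(F\ltimes N,F,N)$ has
\emph{relative property} (T) if every unitary representation of $F\ltimes N$
with almost $F$-invariant vectors has a nonzero $N$-invariant vector.

\begin{theorem}[{Chatterji--Morris--Shah \cite[Corollary 1.9]{CMS}}]
\label{th:CMS}
Let $F$ and $N$ be second countable locally compact groups, with $N$ nilpotent
and $F$ acting on $N$ by automorphisms. Put $N^{ab}=N/\overline{[N,N]}$. Then
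$(F\ltimes N,F,N)$ has relative property \textup{(T)} if and only if
$(F\ltimes N^{ab},F,N^{ab})$ has it.
\end{theorem}

We derive the following from these results in Appendix~\ref{sec:app}.

\begin{theorem}\label{th:decay}
For $\GG$ and $\Upsilon$ as in Theorem~\ref{th:hom}, the representation of $G$
on $L^2_0(\cM)$ has a strong spectral gap.
\end{theorem}

\section{A uniform splitting}\label{sec:split}

\begin{lemma}\label{le:split}
Let $\mathcal K\subset GL(\fG)$ be compact and let $m$ be a positive multiple
of $4$. For each $B\in\mathcal K$ there are vectors $\xi_j^+,\xi_j^-\in\fG$,
$1\le j\le d$, with the following properties. The constants do not depend on
$B$.
\begin{enumerate}
\item $\abs{B^{-n}\xi_j^+}+\abs{B^{n}\xi_j^-}\le C_me^{n/m}$ for all $n\ge0$.
\item For each $r\in\ZZ$, the operator $P=I+\sum_{j,\pm}(\xi_j^\pm)^m$ is an
isomorphism $W^{r+m}\to W^r$ whose inverse has norm at most $C_{m,r}$.
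\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $B$ have at most $d$ different moduli. So some
$t\in[1,1+1/m]$ is at distance at least $1/(4md)$ from all of these moduli. By
Cramer's rule, $\norm{(\omega-B)^{-1}}\le C_m$ on the circle $\abs\omega=t$.
Let $\Pi^-$ and $\Pi^+$ be the real spectral projections of $B$ for the inside
and the outside of this circle. Then
\begin{align*}
 B^n\Pi^-&=\frac1{2\pi\sqrt{-1}}\oint\omega^n(\omega-B)^{-1}\,d\omega
 &&(n\ge0),\\
 B^{-n}\Pi^+&=\frac{-1}{2\pi\sqrt{-1}}\oint\omega^{-n}(\omega-B)^{-1}\,d\omega
 &&(n\ge1).
\end{align*}
Since $\Pi^+=I-\Pi^-$, the vectors $\xi_j^\pm=\Pi^\pm X_j$ satisfy (1).

Now consider all tuples $(\xi_j^\pm)$ with $\xi_j^++\xi_j^-=X_j$ and
$\abs{\xi_j^\pm}\le C_m$. They form a compact set. Each tuple spans $\fG$, so
its operator $P$ is elliptic. Also $P$ is symmetric and $P\ge I$, because $4$
divides $m$. Hence $P\colon W^{r+m}\to W^r$ is an isomorphism. It depends
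continuously on the tuple in operator norm, so the inverses are uniformly
bounded.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Basic notation}\label{sec:notation}
We enlarge $s$ in (H2) so that $s\ge d$. Constants $C$ depend only on the
unperturbed data, and subscripts indicate any further dependence.

\smallskip\noindent\textbf{1. Lyapunov spaces.}
We identify $n\in\ZZ^2$ with $n_1a_1+n_2a_2\in A$. Let
$\fG=\bigoplus_\chi\fG_\chi$ be the Lyapunov decomposition for this $\ZZ^2$.
Thus the $\chi$ are linear functionals on $\RR^2$, and the eigenvalues of
$\Ad_{\alpha(n)}$ on $\fG_\chi$ have modulus $e^{\chi(n)}$. Each $\fG_\chi$ is
invariant under $\Ad(L)$, $\Ad(\alpha(A))$ and $\ad(\fG_0)$. By (H1),
$\fm=\bigoplus_\chi\fm_\chi$ with $\fm_\chi=\fm\cap\fG_\chi$. We write
$\varphi^\chi$ for the components of an $\fm$-valued function $\varphi$.

Let $\fw$ be the space of $L$-fixed vectors in $\fm_0$. Then
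$\exp\fw\subset Z(L)$, so $\exp\fw$ preserves $\fm$ and every $\fm_\chi$. It
follows that $\fw$ is a subalgebra. It is invariant under $\Ad(\alpha(A))$.

\smallskip\noindent\textbf{2. Two elements for each exponent.}
For each $\chi$ choose an orthonormal basis $e,e'$ of $\RR^2$ with $\chi(e)=0$
and $\chi(e')=-\abs\chi$. Fix an integer $N\ge5$ such that, for every $\chi$,
\begin{equation}\label{eq:N}
 \gamma N/2\ge\abs\chi+2s+2,\qquad
 (N-1)\abs\chi\ge2\ \text{ if }\chi\ne0.
\end{equation}
Let $a_\chi,b_\chi\in\ZZ^2$ be within distance $1$ of $Ne$ and $Ne'$. Then
\begin{equation}\label{eq:ab}
 \begin{gathered}
 \abs{\chi(a_\chi)}\le\abs\chi,\qquad \chi(b_\chi)\le-(N-1)\abs\chi,\\
 \abs{na_\chi+jb_\chi}\ge\tfrac N2(\abs n+\abs j)\quad(n,j\in\ZZ).
 \end{gathered}
\end{equation}
Let $E\subset A$ consist of all the $a_\chi$ and $b_\chi$, the standard
generators of $\ZZ^k$, and the closed unit ball of $\RR^l$.

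\smallskip\noindent\textbf{3. Fields.}
A \emph{field} is a smooth map $\varphi\colon\cM\to\fm$ with
$\varphi(gx)=\Ad_g\varphi(x)$ for all $g\in L$. Fields are the same as vector
fields on $\cX$. Put
\[
 \Exp\varphi\colon\cX\to\cX,\qquad Lx\mapsto L\exp(\varphi(x))\,x .
\]
The map $\xi\mapsto L\exp(\xi)x$ sends a small ball in $\fm$ diffeomorphically
onto a neighborhood of $Lx$, uniformly in $x$. So every smooth map of $\cX$
that is $C^0$ close to the identity equals $\Exp\varphi$ for a unique $C^0$
small field $\varphi$. For $\zeta\in\fw$, the map $\Exp\zeta$ is translation by
$\exp\zeta$. For $z\in Z(L)$ and any $\varphi\colon\cM\to\fm$, put
$T_z\varphi=\Ad_z(\varphi\circ z^{-1})$. This is an action of $Z(L)$. It
preserves fields, and for these
\begin{equation}\label{eq:conj}
 z\circ\Exp\varphi=\Exp(T_z\varphi)\circ z .
\end{equation}

\begin{lemma}\label{le:comp}
Let $\varphi_1,\dots,\varphi_4$ be fields with $\abs{\varphi_j}_1$ small
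enough, and let $\sigma_j=\pm1$. Then each $\Exp\varphi_j$ is a diffeomorphism,
and
$(\Exp\varphi_1)^{\sigma_1}\circ\dots\circ(\Exp\varphi_4)^{\sigma_4}
=\Exp\varphi$, where
\[
 \Big|\varphi-\sum_j\sigma_j\varphi_j\Big|_0\le C\max_j\abs{\varphi_j}_1^2,
 \qquad
 \abs\varphi_r\le C_r\big(1+\max_j\abs{\varphi_j}_r\big)\quad(r\ge0).
\]
\end{lemma}

\begin{proof}
In a chart of $\cX$ we have $\Exp\varphi(x)=\Phi(x,\varphi(x))$, where $\Phi$
is smooth and $\Phi(x,y)=x+y+O(\abs y^2)$. The first estimate is therefore
Taylor's formula. The second is the usual estimate for compositions and
inverses of maps whose $C^1$ norms are controlled
\cite[Part II, \S2]{Hamilton}.
\end{proof}

\subsection{The perturbation of $\alpha_A$}\label{sec:pert}
A \emph{presentation} of a smooth action $\beta$ of $A$ on $\cX$ is a family of
identities
\[
 \beta_c=\Exp(p_c)\circ z_c,\qquad z_c=\exp(\zeta_c)\,\alpha(c)\qquad(c\in E),
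\]
where $\zeta_c\in\fw$ and the $p_c$ are fields, bounded in each $C^r$. The
$z_c$ need not commute. We set
\[
 \eps=\sup_{c\in E}\abs{p_c}_s,\qquad
 K_r=1+\sup_{c\in E}\abs{p_c}_r,\qquad T_c=T_{z_c}.
\]
The presentation is \emph{admissible} if $\eps\le\eta$ and
$\abs{\zeta_c}\le\eta$ for all $c\in E$. Here $\eta\in(0,1)$ is a small
constant, which we decrease finitely many times. Until the end of
Section~\ref{sec:step} we work with one admissible presentation, and all
constants are independent of it.

The operators $T_c^{\pm1}$ preserve the decomposition $\bigoplus\fm_\chi$ and
map constants to constants. They are uniformly bounded on each $C^r$ and $W^r$.
Fix $D_0\ge1$ such that $e^{D_0}$ bounds their norms on $L^2$, $C^0$ and $C^1$,
and put
\[
 D=3D_0,\qquad \delta=1/(D+1).
\]
Finally let
\[
 \bar p_c=\int_\cM p_c^0\,dx\in\fw,\qquad q_c=p_c-\bar p_c .
\]

\begin{lemma}\label{le:cocycle}
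For $b,c\in E$ we have $z_bz_c=\exp(\kappa)z_cz_b$ with $\kappa\in\fw$ and
$\abs\kappa\le C\eps$. Moreover, for every smooth $\varphi\colon\cM\to\fm$,
\begin{align}
 \abs{(T_bT_c-T_cT_b)\varphi}_0&\le C\eps\abs\varphi_1,\label{eq:comm}\\
 \abs{(I-T_b)q_c-(I-T_c)q_b}_0&\le C\eps^2.\label{eq:cocycle}
\end{align}
\end{lemma}

\begin{proof}
The commutator $z_bz_cz_b^{-1}z_c^{-1}$ equals
\[
 \exp(\zeta_b)\exp(\Ad_{\alpha(b)}\zeta_c)
 \exp(-\Ad_{\alpha(c)}\zeta_b)\exp(-\zeta_c).
\]
As $\fw$ is a subalgebra, this is $\exp\kappa$ for a small $\kappa\in\fw$. By
\eqref{eq:conj}, the relation $\beta_b\beta_c=\beta_c\beta_b$ becomes
\[
 \Exp\kappa=(\Exp T_bp_c)^{-1}(\Exp p_b)^{-1}(\Exp p_c)(\Exp T_cp_b).
\]
Lemma~\ref{le:comp} gives
$\abs{\kappa-(I-T_b)p_c+(I-T_c)p_b}_0\le C\eps^2$. In particular
$\abs\kappa\le C\eps$, which implies \eqref{eq:comm}. The projection
$\varphi\mapsto\varphi-\int\varphi^0$ is bounded on $C^0$, commutes with $T_b$
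and $T_c$, and kills $\kappa$. Applying it gives \eqref{eq:cocycle}.
\end{proof}

\subsection{Study of the twisted equation}
The next lemma is the only place where (H2) is used.

\begin{lemma}\label{le:decay}
Let $a=a_\chi$, $b=b_\chi$, $n\in\ZZ$, $j\ge0$, and let
$\varphi\colon\cM\to\fm_\chi$ be smooth. Suppose either that $\int\varphi=0$,
or that $\chi\ne0$ and $n=0$. Then
\[
 \norm{T_b^jT_a^n\varphi}_{-s}+\norm{T_a^nT_b^j\varphi}_{-s}
 \le Ce^{-(j+\abs n)}\norm\varphi_s .
\]
\end{lemma}

\begin{proof}
For $c\in\{a,b\}$ and each exponent $\mu$, choose a norm on $\fG_\mu$ in which
$e^{-\mu(c)}\Ad_{\alpha(c)}$ and its inverse have norm less than $e$. If $\eta$
is small, the same bounds hold with $z_c$ in place of $\alpha(c)$. Put
$t=j+\abs n$ and $g_0=\alpha(na+jb)$, and let $g$ be $z_b^jz_a^n$ or
$z_a^nz_b^j$. Then
\begin{equation}\label{eq:growth}
 \norm{\Ad_g^{\pm1}|_{\fG_\mu}}+\norm{\Ad_{g_0}^{\pm1}|_{\fG_\mu}}
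 \le Ce^{\pm\mu(na+jb)+t}.
\end{equation}
If $\chi\ne0$ and $n=0$, then $\chi(b)\le-2$, and the estimate already holds in
$L^2$.

Suppose that $\int\varphi=0$. By \eqref{eq:growth}, the element $w=g^{-1}g_0$
satisfies $\norm{\Ad_w}\le Ce^{2t}$. Since
$\varphi\circ g^{-1}=(\varphi\circ w)\circ g_0^{-1}$, we get from (H2),
\eqref{eq:ab} and \eqref{eq:translate} that
\[
 \norm{\varphi\circ g^{-1}}_{-s}\le Ce^{-\gamma Nt/2}\norm{\varphi\circ w}_s
 \le Ce^{(2s-\gamma N/2)t}\norm\varphi_s .
\]
By \eqref{eq:ab} and \eqref{eq:growth}, the norm of $\Ad_g$ on $\fm_\chi$ is at
most $Ce^{(\abs\chi+1)t}$. Now use \eqref{eq:N}.
\end{proof}

\subsection{Study of the almost cocycle equation}
For $n\in\ZZ$ let $\sigma_n(T)$ be the Laurent polynomial $(1-T^n)/(1-T)$, and
put $q_{c,n}=\sigma_n(T_c)q_c$. Explicitly, for $R\ge1$,
\[
 q_{c,R}=\sum_{n=0}^{R-1}T_c^nq_c,\qquad
 q_{c,-R}=-\sum_{n=1}^{R}T_c^{-n}q_c .
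\]

\begin{lemma}\label{le:rect}
For $b,c\in E$, $R\ge1$ and $\abs n\le R$,
\[
 \abs{(I-T_b^R)q_{c,n}-(I-T_c^n)q_{b,R}}_0\le Ce^{DR}\eps^2 .
\]
\end{lemma}

\begin{proof}
Apply $\sigma_R(T_b)\sigma_n(T_c)$ to the field in \eqref{eq:cocycle}. The
result has $C^0$ norm at most $CR^2e^{2D_0R}\eps^2$. It is a sum of $O(R^2)$
words of length at most $2R+1$ in $T_b$ and $T_c^{\pm1}$, each applied to
$\pm q_b$ or $\pm q_c$. If $T_b$ and $T_c$ commuted, it would equal the field
in the statement. To pass from one to the other we make $O(R^2)$ exchanges of
adjacent letters in each word. Note that
\[
 T_bT_c^{-1}-T_c^{-1}T_b=T_c^{-1}(T_cT_b-T_bT_c)T_c^{-1}.
\]
So by \eqref{eq:comm}, and because $\abs{q_b}_1+\abs{q_c}_1\le C\eps$, each
exchange costs at most $Ce^{2D_0R}\eps^2$ in $C^0$. The total is at most
$CR^4e^{2D_0R}\eps^2\le Ce^{DR}\eps^2$.
\end{proof}

\subsection{Construction of an approximate $C^\infty$ solution}
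\label{sec:approx}

\begin{theorem}\label{th:approx}
There is an $\fm$-valued, $L$-equivariant distribution $u$ with
$\norm u_{-s}\le C\eps$ such that
\[
 \norm{q_c-(I-T_c)S_\lambda u}_{-s}
 \le C_m\big(\eps^{1+\delta}+(\lambda^{-m}K_m)^\delta\big)
\]
for all $c\in E$, all $\lambda\ge1$ and all positive multiples $m$ of $4$.
\end{theorem}

\begin{proof}
We may assume that $\eps>0$, and we may work with one component at a time. Fix
$\chi$, put $a=a_\chi$ and $b=b_\chi$, and write $q_c$ for $q_c^\chi$. Recall
that $\int q_c=0$ if $\chi=0$. By Lemma~\ref{le:decay} with $n=0$, the series
\[
 u=\sum_{j\ge0}T_b^jq_b
\]
converges in $W^{-s}$. Its sum is $L$-equivariant, and
\begin{equation}\label{eq:tail}
 \norm u_{-s}\le C\eps,\qquad \norm{u-q_{b,R}}_{-s}\le Ce^{-R}\eps .
\end{equation}
Let $R\ge1$ be an integer, to be chosen in Step 4. In Steps 1 and 2 we write
$\varphi\approx\psi$ if $\norm{\varphi-\psi}_{-s}\le C\omega$, where
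\[
 \omega=e^{-R}\eps+e^{DR}\eps^2 .
\]

\step{Step 1: We show that $q_c\approx(I-T_c)u$ for every $c\in E$.}

Lemma~\ref{le:rect} with $n=1$ gives $q_c-(I-T_c)q_{b,R}\approx T_b^Rq_c$. By
Lemma~\ref{le:decay}, $T_b^Rq_c\approx0$. By \eqref{eq:tail},
$q_{b,R}\approx u$.

\step{Step 2: We show that, for both signs,}
\begin{equation}\label{eq:two}
 u=q_{a,\pm R}+\text{constant}+y^\pm,\qquad\norm{y^\pm}_{-s}\le C\omega .
\end{equation}

Lemma~\ref{le:rect} with $c=a$ and $n=\pm R$, together with \eqref{eq:tail},
gives
\[
 u-q_{a,\pm R}\approx T_a^{\pm R}q_{b,R}-T_b^Rq_{a,\pm R}.
\]
Up to signs, the right side is a sum of terms $T_a^{\pm R}T_b^jq_b$ with
distinct $j\ge0$ and of terms $T_b^RT_a^nq_a$ with distinct $n$. Subtracting
the means from $q_a$ and $q_b$ changes it only by a constant. After that,
Lemma~\ref{le:decay} bounds these terms in $W^{-s}$ by $Ce^{-R-j}\eps$ and
$Ce^{-R-\abs n}\eps$. Their sum is at most $Ce^{-R}\eps$.

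\step{Step 3: We show that}
\begin{equation}\label{eq:high}
 \norm{(I-S_\lambda)u}_{-s}\le C_m\big(\omega+e^{DR}\lambda^{-m}K_m\big).
\end{equation}

Take $\xi_j^\pm$ and $P$ from Lemma~\ref{le:split} for $B=\Ad_{z_a}$. By
\eqref{eq:translate},
\[
 \xi^m\,T_a^nq_a=T_a^n\big((B^{-n}\xi)^mq_a\big)\qquad(\xi\in\fG,\ n\in\ZZ).
\]
Use this with $\xi=\xi_j^+$ for $n\ge0$, and with $\xi=\xi_j^-$ for $n<0$. In
both cases $\abs{B^{-n}\xi}^m\le C_me^{\abs n}$. Hence
\[
 \norm{(\xi_j^\pm)^mq_{a,\pm R}}_0
 \le C_m\sum_{n=0}^Re^{(D_0+1)n}K_m\le C_me^{DR}K_m .
\]
In computing $(\xi_j^\pm)^mu$ we use the expression \eqref{eq:two} with the
same sign. Derivatives kill the constant, so $Pu=F+F'$, where
\[
 F=u+\sum_{j,\pm}(\xi_j^\pm)^mq_{a,\pm R},\qquad
 F'=\sum_{j,\pm}(\xi_j^\pm)^my^\pm .
\]
We have $\norm F_{-s}\le C_me^{DR}K_m$ and $\norm{F'}_{-s-m}\le C_m\omega$.
Thus $u=P^{-1}F+P^{-1}F'$ with
\[
 \norm{P^{-1}F}_{m-s}\le C_me^{DR}K_m,\qquad
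 \norm{P^{-1}F'}_{-s}\le C_m\omega .
\]
Now \eqref{eq:high} follows from \eqref{eq:smooth}.

\step{Step 4: Choice of $R$.}

Put $\nu=\eps^2+\lambda^{-m}K_m$. By Steps 1 and 3, for every $R\ge1$,
\[
 \norm{q_c-(I-T_c)S_\lambda u}_{-s}\le C_m\big(e^{-R}\eps+e^{DR}\nu\big).
\]
If $\nu<\eps$, take the least $R$ with $e^{(D+1)R}\ge\eps/\nu$. The right side
is then at most $C_m\eps^{1-\delta}\nu^\delta$. If $\nu\ge\eps$, the same bound
holds because the left side is at most $C\eps$. Finally,
$\eps^{1-\delta}\nu^\delta\le\eps^{1+\delta}+(\lambda^{-m}K_m)^\delta$ since
$\eps\le1$.
\end{proof}

\subsection{Iterative step and error estimate}\label{sec:step}

\begin{proposition}\label{pr:step}
Suppose that $\beta$ has an admissible presentation, that $\lambda\ge1$, and
that $\lambda^{2s+1}\eps\le\eta$. Then there is a field $v$ such that
$h=\Exp v$ is a diffeomorphism and $\beta'=h^{-1}\beta h$ has a presentation
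with the following properties.
\begin{enumerate}
\item $\abs v_r\le C_r\lambda^{r+2s}\eps$ for $r\ge0$, and
$\abs{\zeta_c'-\zeta_c}\le C\eps$ for $c\in E$.
\item $K_r'\le C_r(K_r+\lambda^r)$ for $r\ge0$.
\item If $m\ge2s$ is a multiple of $4$ and $K_m\le\lambda^m$, then
\[
 \eps'\le C_m\lambda^{12s}
 \big(\eps^{1+\delta}+(\lambda^{-m}K_m)^\delta\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=S_\lambda u$, with $u$ from Theorem~\ref{th:approx}. Define
$\zeta_c'\in\fw$ by $\exp\zeta_c'=\exp(\bar p_c)\exp(\zeta_c)$. Then (1)
follows from \eqref{eq:sobolev} and \eqref{eq:smooth}. In particular
$\abs v_1\le C\eta$ and $\abs v_r\le C_r\lambda^r$. By \eqref{eq:conj},
$\beta'_c=\Exp(p'_c)\circ z'_c$, where
\[
 \Exp p'_c=(\Exp v)^{-1}(\Exp p_c)(\Exp T_cv)(\Exp\bar p_c)^{-1}.
\]
Lemma~\ref{le:comp} gives (2), and also
\[
 \abs{p'_c-q_c+(I-T_c)v}_0\le C\lambda^{4s+2}\eps^2 .
\]
By Theorem~\ref{th:approx}, therefore,
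\[
 \norm{p'_c}_{-s}\le C_m\lambda^{6s}
 \big(\eps^{1+\delta}+(\lambda^{-m}K_m)^\delta\big).
\]
Splitting $p_c'$ at frequency $\lambda^2$ and using \eqref{eq:sobolev} and
\eqref{eq:smooth}, we get
\[
 \abs{p'_c}_s\le C\norm{p'_c}_{2s}
 \le C\lambda^{6s}\norm{p'_c}_{-s}+C\lambda^{4s-2m}\norm{p'_c}_m .
\]
By (2) and the assumption $K_m\le\lambda^m$, the last term is at most
$C_m\lambda^{4s-m}$. As $K_m\ge1$, this is at most
$C_m\lambda^{4s}(\lambda^{-m}K_m)^\delta$. This proves (3).
\end{proof}

\subsection{The iterative process}
Put $\theta=\delta/2$ and $r_0=(12s+2)/\theta$. Let $\ell$ be a multiple of $4$
with $\theta^2\ell\ge2r_0$. For a large $\lambda_0$, define
$\lambda_{n+1}=\lambda_n^{1+\theta}$.

If $\tilde\alpha$ is close enough to $\alpha_A$ in $C^\ell$ on $E$, then
$\beta^{(0)}=\tilde\alpha$ has a presentation with $\zeta_c=0$,
$\eps\le\lambda_0^{-r_0}$ and $K_\ell\le2$. We obtain $\beta^{(n+1)}$ from
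$\beta^{(n)}$ by Proposition~\ref{pr:step} with $\lambda=\lambda_n$. We write
$\eps_n$, $K_{m,n}$, $v_n$ and $h_n$ for the data at stage $n$, and we put
$Y_{m,n}=\lambda_n^{-m}K_{m,n}$.

Part (2) of the proposition reads
\begin{equation}\label{eq:recK}
 Y_{m,n+1}\le C_m(1+Y_{m,n})\,\lambda_n^{-\theta m}.
\end{equation}
Let $m\ge2s$ be a multiple of $4$. Part (3) shows that
\begin{equation}\label{eq:recE}
 \eps_{n+1}\le C_m\lambda_n^{12s}
 \big(\eps_n^{1+2\theta}+\lambda_n^{-\theta^2m}\big)
 \qquad\text{if }Y_{m,n}\le\lambda_n^{-\theta m/2}.
\end{equation}
Since $\theta\le1/2$, we also have the elementary inequalities
\begin{align}
 \lambda_n^{-\theta m}&\le\lambda_n^{-\theta m/4}\,\lambda_{n+1}^{-\theta m/2},
 \label{eq:num1}\\
 \lambda_n^{12s}\big(\lambda_n^{-(1+2\theta)r}+\lambda_n^{-\theta^2m}\big)
 &\le2\lambda_{n+1}^{-r-1}
 \qquad\text{if }r\ge r_0,\ \theta^2m\ge2r.\label{eq:num2}
\end{align}

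\subsection{Convergence}

\begin{proposition}\label{pr:conv}
If $\lambda_0$ is large enough, the process never stops, and
$\eps_n\le\lambda_n^{-r_0}$ for all $n$. Moreover
$\eps_n=O(\lambda_n^{-r})$ for every $r$.
\end{proposition}

\begin{proof}
We prove by induction that
\[
 \eps_n\le\lambda_n^{-r_0},\qquad Y_{\ell,n}\le\lambda_n^{-\theta\ell/2}.
\]
This holds for $n=0$. Suppose that it holds up to stage $n$. Then
$\lambda_n^{2s+1}\eps_n\le\eta$, and
$\abs{\zeta_c^{(n)}}\le C\sum_j\lambda_j^{-r_0}\le\eta$, provided that
$\lambda_0$ is large. So Proposition~\ref{pr:step} applies. The bound on
$Y_{\ell,n+1}$ follows from \eqref{eq:recK} and \eqref{eq:num1}. The bound on
$\eps_{n+1}$ follows from \eqref{eq:recE} and \eqref{eq:num2} with $m=\ell$ and
$r=r_0$. In each case a spare negative power of $\lambda_n$ absorbs the
constant.

Now let $m\ge2s$ be any multiple of $4$. Since
$C_m\lambda_n^{-\theta m}\to0$, inequality \eqref{eq:recK} shows that $Y_{m,n}$
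is bounded in $n$. By \eqref{eq:recK} and \eqref{eq:num1} again,
$Y_{m,n}\le\lambda_n^{-\theta m/2}$ for large $n$. So the bound in
\eqref{eq:recE} holds for large $n$. If $\eps_n=O(\lambda_n^{-r})$ for some
$r\ge r_0$, choose $m$ with $\theta^2m\ge2r$. Then \eqref{eq:num2} gives
$\eps_n=O(\lambda_n^{-r-1})$, and the last claim follows.
\end{proof}

\subsection{Completion of the proof}
By Propositions~\ref{pr:step} and~\ref{pr:conv}, $\sum_n\abs{v_n}_r<\infty$ for
every $r$, and $\sum_n\abs{v_n}_1$ is small. By the chain rule, the maps
$h_0\circ\dots\circ h_n$ are bounded in every $C^r$ and stay $C^1$ close to the
identity. They converge uniformly, hence in $C^\infty$, to a diffeomorphism
$H$. The vectors $\zeta_c^{(n)}$ converge to small vectors $\zeta_c\in\fw$, and
in the limit
\[
 H^{-1}\circ\tilde\alpha_c\circ H=z_c=\exp(\zeta_c)\,\alpha(c)
 \quad\text{on }\cX\qquad(c\in E).
\]

It remains to extend $c\mapsto z_c$ to a homomorphism into $Z(L)$. The last
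formula is an admissible presentation with $\eps=0$. So the $z_c$ commute in
$\GG$, by Lemma~\ref{le:cocycle}. If $b$, $c$ and $b+c$ lie in $E$, then
$z_bz_cz_{b+c}^{-1}=\exp\kappa$ for a small $\kappa\in\fw$. This element acts
trivially on $\cX$, so $\kappa=0$. Also $\zeta_c$ is continuous in $c$, because
$\Exp\zeta_c=H^{-1}\tilde\alpha_cH\alpha(c)^{-1}$. Thus $c\mapsto z_c$ is a
continuous local homomorphism on the unit ball of $\RR^l$, and it extends to
$\RR^l$. Together with the $z_c$ for the generators of $\ZZ^k$, this defines a
continuous homomorphism $i\colon A\to Z(L)$ close to $\alpha$. The identity
$H^{-1}\tilde\alpha_cH=i(c)$ holds on a generating set, hence on all of $A$.
This proves Theorem~\ref{th:main}.\qed

\section{Proof of Theorems \ref{th:nil} and \ref{th:hom}}\label{sec:examples}

\subsection{Nilmanifold automorphisms}
Here $L$ is trivial, so (H1) holds with $\fm=\fG$. Hypothesis (H2) follows from
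Theorem~\ref{th:GS} and \eqref{eq:sobolev}. The homomorphism given by
Theorem~\ref{th:main} satisfies $i(c)=\exp(\zeta_c)\alpha(c)$ on the
generators, and $\exp(\zeta_c)\in V$. This proves Theorem~\ref{th:nil}.\qed

\subsection{Symmetric and twisted symmetric space examples}
We treat both cases together by allowing $V$ to be trivial. Let
$\fv=\operatorname{Lie}(V)$.

\step{Step 1: Verification of \textup{(H1)}.}

For $\xi\in\fl$, the operator $\ad\xi$ is skew-symmetric. So
$\operatorname{tr}\big((\ad\xi)^2\big)<0$ unless $\xi$ is central in $\fG$. The
center of $\fG$ lies in $\fv$, and $\fl\cap\fv=0$ because $V$ has no nontrivial
compact subgroup. Hence the Killing form of $\fG$ is negative definite on
$\fl$. The orthogonal complement $\fm$ of $\fl$ for this form satisfies (H1).

\step{Step 2: Verification of \textup{(H2)}.}

Choose $a_1,a_2\in A$ and Lyapunov functionals $\chi_1,\chi_2$ with
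$\det(\chi_i(a_j))\ne0$. The group $\Ad(\GG)$ is the identity component of a
real algebraic group, with unipotent radical $\Ad(V)$ and Levi subgroup
$\Ad(G)$. The hyperbolic parts in the real Jordan decompositions of
$\Ad_{\alpha(a_1)}$ and $\Ad_{\alpha(a_2)}$ lie in a common split torus of this
group. By Mostow's theorem \cite{Mostow}, an element of $\Ad(V)$ conjugates
that torus into the Levi subgroup. Conjugating $\alpha$ does not affect (H2).
So we may assume that the hyperbolic parts are $\Ad_{\exp Y_1}$ and
$\Ad_{\exp Y_2}$, where $Y_1$ and $Y_2$ lie in a split Cartan subalgebra of
$\fg$. By the choice of $a_1$ and $a_2$, they are linearly independent. Write
\[
 \alpha(n_1a_1+n_2a_2)=g_n\exp(n_1Y_1+n_2Y_2).
\]
Only the elliptic and unipotent parts remain in $\Ad_{g_n}$, so its norm grows
at most polynomially in $\abs n$. By \eqref{eq:translate}, the same is true of
$\norm{\varphi\circ g_n}_s/\norm\varphi_s$. By Theorem~\ref{th:decay}, we may
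apply Theorem~\ref{th:gap}(2) to $\varphi\circ g_n$ and to $\psi-\int\psi$.
This gives (H2) with a smaller $\gamma$.

Theorem~\ref{th:hom} now follows from Theorem~\ref{th:main}.\qed

\appendix
\section{Proof of Theorem \ref{th:decay}}\label{sec:app}

The use of relative property (T) follows \cite[Appendix A]{W}. The change is
that we apply it to a subgroup $V_i$ of $V$ and not to $V$ itself. This treats
all simple factors at once.

We have $L^2_0(\cM)=L^2_0(G/\Gamma)\oplus\mathcal H$, where $\mathcal H$ is the
orthogonal complement of the $V$-invariant functions. By
Theorem~\ref{th:gap}(1), it suffices to show that no simple factor $G_i$ has
almost invariant vectors in $\mathcal H$.

Let $\fv_i$ be the subalgebra generated by $[\fg_i,\fv]$, and let
$V_i=\exp\fv_i$. By complete reducibility,
$\fv=\fv^{G_i}\oplus[\fg_i,\fv]$. The first summand normalizes the second, and
so does $G$. Hence $V_i$ is normal in $\GG$. The $G_i$-module
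$U=V_i/[V_i,V_i]$ is a quotient of $[\fg_i,\fv]$. So neither $U$ nor $U^*$
contains a nonzero $G_i$-fixed vector.

\step{Step 1: We show that $(G_i\ltimes V_i,G_i,V_i)$ has relative property
\textup{(T)}.}

By Theorem~\ref{th:CMS} we may replace $V_i$ by $U$. The argument is then the
classical one; compare \cite[Theorem 5.5]{Shalom}. Suppose that a
representation of $G_i\ltimes U$ has almost $G_i$-invariant unit vectors but no
nonzero $U$-invariant vector. The spectral measures of these vectors live on
$U^*\setminus\{0\}$ and are almost $G_i$-invariant in total variation. A weak
limit of their images in $\mathbb P(U^*)$ is a $G_i$-invariant probability
measure. Every orbit of a unipotent one-parameter group in $\mathbb P(U^*)$
converges. By Poincar\'e recurrence, the support of the measure is therefore
fixed pointwise by all unipotent one-parameter subgroups of $G_i$. These
generate $G_i$. So $G_i$ fixes a line in $U^*$, and hence a nonzero vector.
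This is a contradiction.

\step{Step 2: We show that $V_i\Lambda$ is dense in $V$.}

Let $V'$ be the identity component of the closure of $V_i\Lambda$. It is
normalized by the Zariski dense subgroup $\Lambda$, so it is normal in $V$. The
image of $\Lambda$ in $V/V'$ is a lattice. If $V'\ne V$, the maximal torus
factor of the quotient nilmanifold gives a nonzero homomorphism
$f\colon V\to\RR$ with $f(V_i)=0$ and $f(\Lambda)\subset\ZZ$. As an element of
$(V/[V,V])^*$, it is fixed by $G_i$. So its orbit under $\Gamma G_i$ lies in
the lattice of functionals that are integral on $\Lambda$. Since $\Gamma$ is
irreducible, $\Gamma G_i$ is dense in $G$. The whole $G$-orbit of $f$ therefore
lies in that lattice, and by connectedness it is a point. By complete
reducibility, $G$ then fixes a nonzero vector of $V/[V,V]$, contrary to the
hypothesis.

\step{Conclusion.}
If $G_i$ had almost invariant vectors in $\mathcal H$, Step 1 would give a
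nonzero $V_i$-invariant $\varphi\in\mathcal H$. Since $V_i$ is normal, the lift
of $\varphi$ to $\GG$ is right invariant under $V_i$ as well as under
$\Lambda$. By Step 2 it is right invariant under $V$, and hence left invariant
under $V$. This contradicts $0\ne\varphi\in\mathcal H$.\qed

\begin{thebibliography}{99}

\bibitem{CMS} I.~Chatterji, D.~W.~Morris and R.~Shah, \emph{Relative property
(T) for nilpotent subgroups}, Doc. Math. \textbf{23} (2018); arXiv:1702.01801.

\bibitem{DK10} D.~Damjanovi\'c and A.~Katok, \emph{Local rigidity of partially
hyperbolic actions I. KAM method and $\ZZ^k$ actions on the torus}, Ann. of
Math. \textbf{172} (2010), 1805--1858.

\bibitem{DK11} D.~Damjanovi\'c and A.~Katok, \emph{Local rigidity of partially
hyperbolic actions II. The geometric method and restrictions of Weyl chamber
flows on $SL(n,\RR)/\Gamma$}, Int. Math. Res. Not. (2011), 4405--4430.

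\bibitem{FKS} D.~Fisher, B.~Kalinin and R.~Spatzier, \emph{Global rigidity of
higher rank Anosov actions on tori and nilmanifolds}, J. Amer. Math. Soc.
\textbf{26} (2013), 167--198.

\bibitem{GS} A.~Gorodnik and R.~Spatzier, \emph{Mixing properties of commuting
nilmanifold automorphisms}, Acta Math. \textbf{215} (2015), 127--159.

\bibitem{Hamilton} R.~S.~Hamilton, \emph{The inverse function theorem of Nash
and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.

\bibitem{KS94} A.~Katok and R.~Spatzier, \emph{First cohomology of Anosov
actions of higher rank abelian groups and applications to rigidity}, Publ.
Math. IH\'ES \textbf{79} (1994), 131--156.

\bibitem{KS97} A.~Katok and R.~Spatzier, \emph{Differential rigidity of Anosov
actions of higher rank abelian groups and algebraic lattice actions}, Proc.
Steklov Inst. Math. \textbf{216} (1997), 287--314.

\bibitem{KeS} D.~Kelmer and P.~Sarnak, \emph{Strong spectral gaps for compact
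quotients of products of $PSL(2,\RR)$}, J. Eur. Math. Soc. \textbf{11} (2009),
283--313.

\bibitem{KM} D.~Kleinbock and G.~A.~Margulis, \emph{Bounded orbits of
nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser.~2
\textbf{171} (1996), 141--172.

\bibitem{Moser} J.~Moser, \emph{On commuting circle mappings and simultaneous
Diophantine approximations}, Math. Z. \textbf{205} (1990), 105--121.

\bibitem{Mostow} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic
groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{RW} F.~Rodriguez Hertz and Z.~Wang, \emph{Global rigidity of higher
rank abelian Anosov algebraic actions}, Invent. Math. \textbf{198} (2014),
165--209.

\bibitem{Shalom} Y.~Shalom, \emph{Invariant measures for algebraic actions,
Zariski dense subgroups and Kazhdan's property (T)}, Trans. Amer. Math. Soc.
\textbf{351} (1999), 3387--3412.

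\bibitem{Starkov} A.~N.~Starkov, \emph{The first cohomology group, mixing, and
minimal sets of the commutative group of algebraic actions on a torus}, J.
Math. Sci. \textbf{95} (1999), 2576--2582.

\bibitem{VW} K.~Vinhage and Z.~J.~Wang, \emph{Local rigidity of higher rank
homogeneous abelian actions: a complete solution via the geometric method},
Geom. Dedicata \textbf{200} (2019), 385--439.

\bibitem{W} Z.~J.~Wang, \emph{Local rigidity of higher rank partially
hyperbolic algebraic actions}, arXiv:1103.3077.

\end{thebibliography}

\end{document}
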